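# Higher Whitehead lemmas for centralisers of nilpotent elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakimova proved that the centraliser $\mathfrak g_e$ of a nilpotent element of a classical Lie algebra is perfect if and only if $e$ is rigid. We show that this is the first degree of a vanishing theorem valid in all types. Let $2c$ be the codimension of the boundary of the orbit of $e$. Then $\mathfrak g_e$ has the cohomology of its reductive part up to degree $2c-2$, and never in degree $2c-1$. In particular, every perfect centraliser satisfies both Whitehead lemmas for $\mathfrak g$-modules. We also prove that the $i$-th homology of the positive part of $\mathfrak g_e$ is concentrated in weight $i$ for $i<c$. This range is optimal for every nilpotent element of a classical Lie algebra.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra and $e\ne0$ a nilpotent element, included in an $\mathfrak{sl}_2$-triple $\{e,h,f\}$. Write $\mathfrak g(k)$ and $\mathfrak g_e(k)$ for the eigenspaces of $\operatorname{ad}h$. Then
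$$\mathfrak g_e=\mathfrak r\ltimes\mathfrak n,\qquad \mathfrak r=\mathfrak g_e(0),\qquad \mathfrak n=\bigoplus_{k\ge1}\mathfrak n_k,\qquad \mathfrak n_k=\mathfrak g_e(k),$$
and $\mathfrak r$ is reductive in $\mathfrak g$. The element $e$ is *reachable* if $e\in[\mathfrak g_e,\mathfrak g_e]$. It is *rigid* if its orbit is a sheet of $\mathfrak g$.

(Co)homology has trivial coefficients unless others are shown. The element $h$ grades $H_i(\mathfrak n)=\bigoplus_{k\ge i}H_i(\mathfrak n)_k$ by *weights*, and the dual space $H^i(\mathfrak n)$ has the opposite weights. The spaces $H_1(\mathfrak n)$ and $H_2(\mathfrak n)$ give the minimal generators and relations of $\mathfrak n$, and
$$\mathfrak g_e/[\mathfrak g_e,\mathfrak g_e]\cong\mathfrak r/[\mathfrak r,\mathfrak r]\oplus H_1(\mathfrak n)^{\mathfrak r}.\tag{1}$$

### Previous results

* For classical $\mathfrak g$, Yakimova [Ya] proved that $\mathfrak g_e$ is perfect if and only if $e$ is rigid. She also proved that $\mathfrak n_1$ generates $\mathfrak n$ when $e$ is reachable. In type $A$ the latter is due to Panyushev [Pa].
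* Elashvili and Grélaud [EG] classified the reachable elements. Panyushev [Pa] studied their relation with the codimension of the boundary of the orbit.
* Premet and Topley [PT] determined $\mathfrak g_e/[\mathfrak g_e,\mathfrak g_e]$ for all nilpotent elements in classical types.
* De Graaf [dG] did the same by computer in exceptional types, where six rigid orbits have non-perfect centralisers. He also checked that $\mathfrak n_1$ generates $\mathfrak n$ for reachable $e$. Premet and Stewart [PS] extended these computations to positive characteristic.

All these results concern first homology. To my knowledge, higher (co)homology was known only for special families, for instance when $\mathfrak n$ is the nilradical of a parabolic subalgebra [Ko] or $\mathfrak g_e$ is a truncated current algebra [FGT].

### New results

Let $\mathbb O$ be the orbit of $e$ and $\partial\mathbb O=\overline{\mathbb O}\smallsetminus\mathbb O$. Define the integer $c\ge1$ by
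$$2c=\dim\mathbb O-\dim\partial\mathbb O .$$
Let $G$ be the simply connected group with Lie algebra $\mathfrak g$. Let $X=\operatorname{Spec}\mathbb C[G/G_e^\circ]$ be the affinisation of the universal cover of $\mathbb O$.

**Theorem A.** *Let $e$ be any non-zero nilpotent element of a semisimple Lie algebra $\mathfrak g$.*

1. *For every finite-dimensional $\mathfrak g$-module $V$ we have $H^i(\mathfrak n,V)^{\mathfrak r}=0$ for $1\le i\le 2c-2$. Consequently*
$$H^i(\mathfrak g_e,V)\cong H^i(\mathfrak r)\otimes V^{\mathfrak g_e}\qquad(i\le 2c-2).$$
2. *The space $H_{2c-1}(\mathfrak n)^{\mathfrak r}$ is non-zero. Its lowest weight is $2c$, and the multiplicity of this weight is the number of $G$-orbits of codimension $2c$ in $X$.*

*Thus $2c-1$ is exactly the first degree in which the restriction $H^\bullet(\mathfrak g_e)\to H^\bullet(\mathfrak r)$ is not bijective.*

In particular, for every $e$, the weight $2$ part of $\mathfrak g_e/[\mathfrak g_e,\mathfrak g_e]$ has dimension equal to the number of orbits of codimension $2$ in $X$. The next statement directly strengthens Yakimova's main theorem.

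**Corollary B.** *The following conditions are equivalent:*

1. *$\mathfrak g_e=[\mathfrak g_e,\mathfrak g_e]$;*
2. *$\mathfrak r$ is semisimple and $c\ge2$;*
3. *$H^1(\mathfrak g_e,V)=H^2(\mathfrak g_e,V)=0$ for all finite-dimensional $\mathfrak g$-modules $V$.*

*So every central extension of a perfect centraliser splits. For simple classical $\mathfrak g$, the three conditions hold if and only if $e$ is rigid.*

The generation theorem of Panyushev, Yakimova and de Graaf also extends to higher degrees.

**Theorem C.** *For every semisimple $\mathfrak g$ and every $i<c$, the space $H_i(\mathfrak n)$ is concentrated in weight $i$. In particular, if $c\ge3$, then $\mathfrak n$ is quadratic: it is generated by $\mathfrak n_1$, with defining relations $\ker(\Lambda^2\mathfrak n_1\to\mathfrak n_2)$.*

Now let $\mathfrak g$ be $\mathfrak{sl}(E)$, $\mathfrak{so}(E)$ or $\mathfrak{sp}(E)$. Let $r_j$ be the number of Jordan blocks of $e$ of size $j$, and let $\ell$ be the largest size. Put
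$$c_j=\begin{cases}1+r_j/2&\text{for }\mathfrak{so}\text{ with $j$ even, and for }\mathfrak{sp}\text{ with $j$ odd},\\ 1+r_j&\text{otherwise.}\end{cases}$$

**Theorem D.** *For classical $\mathfrak g$ we have $c=\min_{1\le j<\ell}c_j$, and $H_c(\mathfrak n)_{c+1}\ne0$. Hence the range in Theorem C is optimal for every $e$, and $\mathfrak n$ is quadratic if and only if $c\ge3$.*

For example, the rigid element $(3^2,2^3,1^6)$ of $\mathfrak{sp}_{18}$ has $c=4$. Its centraliser has the cohomology of $\mathfrak{sp}_2\oplus\mathfrak{so}_3\oplus\mathfrak{sp}_6$ through degree $6$, but not in degree $7$.

Theorems A and C and the equivalence of conditions (1)–(3) in Corollary B are proved without case analysis. Section 3 also gives a short uniform proof that $\mathfrak n_1$ generates $\mathfrak n$ for reachable $e$, which replaces the computer verification in exceptional types. I do not prove that the range in Theorem C is optimal for every exceptional orbit.

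## 2. Proof of Theorem A

### 2.1. Cohomology of homogeneous bundles

In this subsection $G$ may be any connected group with Lie algebra $\mathfrak g$. Let $G_e^\circ\subset G_1\subset G_e$, and write $G_1=R\ltimes N$, where $R$ is the centraliser of $h$ in $G_1$ and $N=\exp\mathfrak n$. Let $\varphi:\mathbb G_m\to G$ be the cocharacter defined by $h$.

Let $t\in\mathbb G_m$ act on $\mathfrak g$ by $t^{-2}$, so that linear functions have weight $2$. This action lifts to $G/G_1$ by $t\cdot gG_1=g\varphi(t)^{-1}G_1$. The stabiliser of the base point in $G\times\mathbb G_m$ is $G_1\rtimes\{(\varphi(t),t)\}$.

For a finite-dimensional $R$-module $M$, let $\mathcal L(M)$ be the $G\times\mathbb G_m$-equivariant bundle on $G/G_1$ with fibre $M$, on which $N$ and the elements $(\varphi(t),t)$ act trivially. For a $G$-module $V$ we then have
$$\bigl(H^i(G/G_1,\mathcal O)\otimes V\bigr)^G\cong H^i(\mathfrak n,V)^R,\qquad 
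H^i(G/G_1,\mathcal L(M))^G_k\cong\bigl(H^i(\mathfrak n)_k\otimes M\bigr)^R.\tag{2}$$

Indeed, since $G$ is reductive, Shapiro's lemma identifies the invariant cohomology of a homogeneous bundle with the rational $G_1$-cohomology of its fibre. In characteristic zero the latter is $H^i(\mathfrak n,-)^R$. For the statement about weights, apply the same argument to $G\times\mathbb G_m$ after twisting by the character $t^{-k}$.

We also use the Hochschild–Serre factorisation [HS]:
$$H^\bullet(\mathfrak g_e,V)\cong H^\bullet(\mathfrak r)\otimes H^\bullet(\mathfrak n,V)^{\mathfrak r}.\tag{3}$$
It applies because $\mathfrak g_e=\mathfrak r\ltimes\mathfrak n$ and $\mathfrak r$ acts semisimply on $\mathfrak g_e$ and on $V$.

### 2.2. Vanishing

Take $G$ simply connected and $G_1=G_e^\circ$, so that $R$ is connected. The variety $X$ is the normalisation of $\overline{\mathbb O}$ in the function field of $G/G_1$. The map $p:X\to\overline{\mathbb O}$ is finite, surjective and $G\times\mathbb G_m$-equivariant, and $p^{-1}(\mathbb O)=G/G_1$.

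Hence $X$ has finitely many $G$-orbits. Each is $\mathbb G_m$-stable and is a finite cover of a nilpotent orbit, so it has even dimension. The complement $Z$ of $G/G_1$ has codimension $2c$.

We use the following theorem of Broer [Br, §6], which extends results of Hinich and Panyushev: *$X$ has rational singularities; in particular, it is Cohen–Macaulay.*

Since $X$ is affine,
$$H^i(G/G_1,\mathcal O)\cong H^{i+1}_Z(X,\mathcal O)\qquad(i\ge1).\tag{4}$$
By the Cohen–Macaulay property, the right side vanishes for $i+1<2c$. Part (1) now follows from (2) and (3).

### 2.3. The first non-zero group

Let $Z'$ be the union of the orbits of codimension at least $2c+2$, and put $X'=X\smallsetminus Z'$. Then $H^q_{Z'}(X,\mathcal O)=0$ for $q\le2c+1$. By (2), (4) and the long exact sequence of local cohomology,
$$H^{2c-1}(\mathfrak n)^{\mathfrak r}\cong\bigoplus_Y H_Y^{2c}(X',\mathcal O)^G\tag{5}$$
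as graded spaces. Here $Y$ runs over the orbits of codimension $2c$, which are closed in $X'$. It suffices to show that each summand has highest weight $-2c$, with multiplicity one.

The Kirillov–Kostant form has weight $2$. Its top exterior power gives a $G$-invariant generator of the canonical sheaf $\omega_Y$, of weight $\dim Y$. Since $X$ is normal and $\operatorname{codim}Z\ge2$, the same construction gives an invariant generator of $\omega_X$, of weight $\dim X$.

Let $I$ be the ideal sheaf of $Y$ in $X'$. Each $I^n/I^{n+1}$ is an equivariant coherent sheaf on the orbit $Y$, hence a vector bundle. For any vector bundle $\mathcal E$ on $Y$, duality for the closed embedding $Y\subset X'$ gives
$$\mathcal Ext^{2c}(\mathcal E,\omega_{X'})=\mathcal E^\vee\otimes\omega_Y,\qquad \mathcal Ext^{q}(\mathcal E,\omega_{X'})=0\quad(q\ne2c).$$
Therefore the sheaf $\mathcal H_Y^{2c}(\mathcal O)=\varinjlim\mathcal Ext^{2c}(\mathcal O/I^n,\mathcal O)$ has an exhaustive increasing equivariant filtration with successive quotients
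$$(I^n/I^{n+1})^\vee\otimes\omega_Y\otimes\omega_X^{-1},\qquad n=0,1,2,\dots$$
Its space of global sections is $H_Y^{2c}(X',\mathcal O)$.

The term $n=0$ is a subsheaf, and its invariant sections form a line of weight $\dim Y-\dim X=-2c$. Taking invariant sections is left exact. So it remains to prove the following claim.

**Claim.** *For $n\ge1$, all weights of $\Gamma(Y,(I^n/I^{n+1})^\vee)^G$ are negative.*

Choose $y\in Y$ and put $e'=p(y)$. Take a triple $\{e',h',f'\}$, which is zero if $e'=0$, and let $\varphi'$ be its cocharacter. The torus $\mathbb T=\{(\varphi'(t),t)\}$ fixes $e'$, so it fixes the finite set $p^{-1}(e')$ pointwise. It preserves the Slodowy slice $S=e'+\mathfrak g_{f'}$, whose linear coordinates have positive weights. Recall that $S\cap Ge'=\{e'\}$ and that the action map $G\times S\to\mathfrak g$ is smooth.

By base change, $G\times p^{-1}(S)\to X$ is smooth, so the scheme $p^{-1}(S)$ is normal. Let $\Sigma$ be its connected component through $y$. Then $\mathbb C[\Sigma]$ is a graded domain, finite over $\mathbb C[S]$. Hence it has no negative weights, and its weight zero part is $\mathbb C$. So $y$ is the only $\mathbb T$-fixed point of $\Sigma$, and its maximal ideal $\mathfrak m$ has positive weights.

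The preimage of $Y$ under the smooth map $G\times\Sigma\to X$ is therefore the reduced scheme $G\times\{y\}$. By flatness, restriction to $\Sigma$ identifies the fibre of $I^n/I^{n+1}$ at $y$ with $\mathfrak m^n/\mathfrak m^{n+1}$. For $n\ge1$ the dual of this space has negative $\mathbb T$-weights. A non-zero $G$-invariant section of weight $k$ takes a non-zero value of $\mathbb T$-weight $k$ at $y$. This proves the claim, and part (2) follows by dualising (5).

Finally, the restriction $H^\bullet(\mathfrak g_e)\to H^\bullet(\mathfrak r)$ is surjective, because $\mathfrak r$ is a retract of $\mathfrak g_e$. The last assertion of Theorem A follows by comparing dimensions in (3). ∎

## 3. Reachable elements and perfect centralisers

*Proof of Corollary B.* By Theorem A,
$$H_1(\mathfrak n)^{\mathfrak r}=0\iff c\ge2.\tag{6}$$
Together with formula (1), this shows that conditions (1) and (2) are equivalent. If they hold, then $2c-2\ge2$, and condition (3) follows from Theorem A and the Whitehead lemmas for $\mathfrak r$. Condition (3) with $V=\mathbb C$ implies condition (1). For classical $\mathfrak g$, condition (1) is equivalent to rigidity by [Ya]. ∎

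The following statement was known case by case [Pa, Ya, dG]. We prove it by a Bochner-type positivity argument.

**Proposition 1.** *If $e$ is reachable, then $\mathfrak n_k=[\mathfrak n_1,\mathfrak g_e(k-1)]$ for all $k\ge1$.*

*Proof.* Choose a compact real form of $\mathfrak g$ compatible with the triple. It gives an antilinear anti-involution $x\mapsto x^*$ with $e^*=f$ and $h^*=h$. If $\kappa$ is the Killing form, then $\langle x,y\rangle=\kappa(x,y^*)$ is positive definite, and $\operatorname{ad}x^*$ is the adjoint of $\operatorname{ad}x$.

For $a\in\mathfrak n_1$ put $Ja=[e,a^*]\in\mathfrak n_1$. Then $[f,Ja]=a^*$ and $(Ja)^*=[a,f]$. Hence $J$ is antiunitary and $J^2=-1$. Put
$$\rho(a)=[Ja,a]=[[a,a^*],e],\qquad q(a)=[\rho(a),f]=[a,a^*]+[Ja,(Ja)^*].$$
We have $\rho(Ja)=\rho(a)$, $q(a)^*=q(a)$ and $\rho(a)^*=[f,[a,a^*]]$. By invariance of $\kappa$, for $a,b\in\mathfrak n_1$,
$$\langle e,\rho(a)\rangle=|a|^2,\qquad\langle\rho(a),\rho(b)\rangle=\langle[q(a),b],b\rangle.\tag{7}$$

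*Step 1. If $x\in\mathfrak n_k$ is orthogonal to $[a,\mathfrak g_e(k-1)]+[Ja,\mathfrak g_e(k-1)]$, then $\langle[q(a),x],x\rangle\le0$.*

The vector $y=[a^*,x]\in\mathfrak g(k-1)$ is orthogonal to $\mathfrak g_e(k-1)$. The vector $w=[e,y]=[Ja,x]$ lies in $\mathfrak n_{k+1}$. So $y-\frac1{k+1}[f,w]$ both lies in $\mathfrak g_e(k-1)$ and is orthogonal to it, and hence vanishes. Therefore
$$|[a^*,x]|^2=\tfrac1{k+1}|[Ja,x]|^2.$$
The same holds with $Ja$ in place of $a$. It follows that
$$\begin{aligned}\langle[q(a),x],x\rangle&=|[a^*,x]|^2-|[a,x]|^2+|[(Ja)^*,x]|^2-|[Ja,x]|^2\\&=-\tfrac k{k+1}\bigl(|[a,x]|^2+|[Ja,x]|^2\bigr)\le0 .\end{aligned}$$

*Step 2. We can write $e=\sum\lambda_i\rho(a_i)$ with all $\lambda_i\ge0$.*

We have $e\in[\mathfrak r,\mathfrak n_2]+[\mathfrak n_1,\mathfrak n_1]$. Projecting onto the $\mathfrak r$-invariants gives $e\in[\mathfrak n_1,\mathfrak n_1]$.

For $P\in\operatorname{End}\mathfrak n_1$ put $\Phi(P)=\sum_i[Jv_i,Pv_i]$, where $(v_i)$ is an orthonormal basis of $\mathfrak n_1$. This linear map does not depend on the basis, and its image is $[\mathfrak n_1,\mathfrak n_1]$. So $e=\Phi(P)$ for some $P$.

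If $P$ is Hermitian, with orthonormal eigenvectors $a_i$ and eigenvalues $\lambda_i$, then $\Phi(P)=\sum\lambda_i\rho(a_i)$. In that case $[\Phi(P),f]$ is fixed by $*$, and $\Phi(JPJ^{-1})=\Phi(P)$. Since $[e,f]$ is fixed by $*$ and $\operatorname{ad}f$ is injective on $\mathfrak g(2)$, we may replace our $P$ by its Hermitian part.

The stabiliser of $e$ in the compact group commutes with $J$, and its complexified Lie algebra is $\mathfrak r$. Averaging over this stabiliser and over conjugation by $J$, we may assume that the eigenspaces of $P$ are stable under $\mathfrak r$ and $J$. Then Step 1 with $k=1$, together with (7), gives
$$\langle\rho(a_i),\rho(a_l)\rangle\le0\qquad\text{whenever }\lambda_i\ne\lambda_l .$$
Write $e=e_+-e_-$, where $e_\pm=\sum_{\pm\lambda_i>0}|\lambda_i|\rho(a_i)$. Then
$$\sum_{\lambda_i<0}|\lambda_i|=\langle e,e_-\rangle=\langle e_+,e_-\rangle-|e_-|^2\le0 ,$$
so no $\lambda_i$ is negative.

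*Step 3.* By Step 2, $h=\sum\lambda_iq(a_i)$. If $x\in\mathfrak n_k$ is orthogonal to $[\mathfrak n_1,\mathfrak g_e(k-1)]$, then Step 1 gives $k|x|^2=\langle[h,x],x\rangle\le0$. Hence $x=0$. ∎

**Corollary 2.** *The following are equivalent: $e$ is reachable; $\mathfrak n_1$ generates $\mathfrak n$; $\mathfrak n\subset[\mathfrak g_e,\mathfrak g_e]$; $c\ge2$.*

*Proof.* By Proposition 1, the first condition implies the second and the third. Each of these implies the first, since $e\in\mathfrak n_2$. The last two are equivalent by (6). ∎

## 4. Proof of Theorem C

The shape of Theorem C was suggested by the vanishing theorems for instanton bundles on twistor spaces [NN]. The proof uses perverse coherent sheaves instead.

Let $G$ now be the adjoint group, and take $G_1=G_e=R\ltimes N$. Let $\mathcal N$ be the nilpotent cone and $s=\frac12\operatorname{codim}_{\mathcal N}\mathbb O$. We keep the $\mathbb G_m$-action of §2.1 and write $(F\langle m\rangle)_n=F_{m+n}$ for the grading shift. These are the conventions of [AH].

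For each irreducible $R$-module $M$ there is a simple perverse coherent sheaf
$$\mathcal{IC}(M)\in D^b\mathrm{Coh}^{G\times\mathbb G_m}(\mathcal N).$$
We use three published facts about it.

**(P1)** (Arinkin–Bezrukavnikov [AB, §4].) The complex $\mathcal{IC}(M)$ is supported on $\overline{\mathbb O}$. Its restriction to $\mathcal N\smallsetminus\partial\mathbb O$ is the direct image of $\mathcal L(M)[-s]$. At the generic point $\eta$ of any orbit $\mathbb O'\subset\partial\mathbb O$, its local cohomology satisfies
$$H^q_\eta(\mathcal{IC}(M))=0\qquad\text{for }q\le\tfrac12\operatorname{codim}_{\mathcal N}\mathbb O'.$$

**(P2)** (Achar–Hardesty [AH, §4], proving a conjecture of Ostrik.) The object $\mathcal{IC}(M)\langle s\rangle$ is one of the canonically graded simple objects $\mathfrak C_\lambda$ of [AH, §3], indexed by the dominant weights $\lambda$.

**(P3)** (Bezrukavnikov [Be, Theorem 1 and §3.2]; see [AH, §8.1] for this normalisation.) For each $\lambda$ there is a tilting module $\mathsf T$ for the quantum group at a root of unity whose cohomology over the small quantum group $\mathsf u$ is
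$$H^m(\mathsf u,\mathsf T)\cong\bigoplus_{i+n=m}R^i\Gamma(\mathcal N,\mathfrak C_\lambda)_n\qquad(m\in\mathbb Z).$$
In particular, $R^i\Gamma(\mathcal N,\mathfrak C_\lambda)_n=0$ if $i+n<0$.

Put $\mathcal F=\mathcal{IC}(M)[s]$. By (P2), $R^i\Gamma(\mathcal N,\mathcal F)_n=R^{i+s}\Gamma(\mathcal N,\mathfrak C_\lambda)_{n-s}$. So (P3) gives
$$R^i\Gamma(\mathcal N,\mathcal F)_{-k}=0\qquad\text{for }k>i.\tag{8}$$

Suppose that $q$ is the least degree in which the local cohomology sheaf $\mathcal H^q_{\partial\mathbb O}(\mathcal F)$ is non-zero. This sheaf is quasi-coherent and equivariant. Let $\eta$ be the generic point of an orbit $\mathbb O'$ that is open in its support. By minimality of $q$, its stalk at $\eta$ is $H^q_\eta(\mathcal F)$. Then (P1) gives $q>\frac12(\dim\mathbb O-\dim\mathbb O')\ge c$.

Hence $H^q_{\partial\mathbb O}(\mathcal N,\mathcal F)=0$ for all $q\le c$. The long exact sequence of local cohomology yields graded isomorphisms
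$$R^i\Gamma(\mathcal N,\mathcal F)\cong H^i(\mathbb O,\mathcal L(M))\qquad(i<c).$$
Taking $G$-invariants and using (2) and (8), we obtain
$$\bigl(H^i(\mathfrak n)_{-k}\otimes M\bigr)^R=0\qquad(i<c,\ k>i).$$
Since $M$ is an arbitrary irreducible module of the reductive group $R$, we conclude that $H^i(\mathfrak n)_{-k}=0$ in this range. Dually, $H_i(\mathfrak n)_k=0$ for $k>i$. Weights $k<i$ do not occur in $\Lambda^i\mathfrak n$.

If $c\ge3$, the minimal generators of $\mathfrak n$ therefore have weight $1$ and the minimal relations have weight $2$. ∎

## 5. Proof of Theorem D

Let $E_i\subset E$ be the space of lowest weight vectors of weight $1-i$. Then $\dim E_i=r_i$ and $E=\bigoplus_i\bigoplus_{t<i}e^tE_i$. Put $E_i=0$ for $i\le0$.

For $\mathfrak{so}$ and $\mathfrak{sp}$, the space $E_i$ carries the non-degenerate form $(v,v')_i=(v,e^{i-1}v')$. These forms are alternately symmetric and skew. We call the index $i$ *orthogonal* or *symplectic* accordingly. The symplectic indices are those in the first line of the definition of $c_i$.

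### 5.1. Structure equations

Let $x_1,x_2$ be the components of weights $1,2$ of $x\in\mathfrak n$. They commute with $e$, so they send $v\in E_i$ to vectors killed by $e^i$. Comparing weights, we find
$$x_1v=A_i(x)v+eB_i(x)v,\qquad x_2v=K_i(x)v+eL_i(x)v+e^2K'_i(x)v .$$
Here $A_i(x),B_i(x),K_i(x),L_i(x),K_i'(x)$ map $E_i$ to $E_{i-1},E_{i+1},E_{i-2},E_i,E_{i+2}$ respectively. The term $L_i$ is present only for $i\ge2$.

We regard these maps as matrices of $1$-forms on $\mathfrak n$ and multiply them using the wedge product. We choose the sign of the differential so that $d\alpha(x,y)=\alpha([x,y])$ for $1$-forms. Composing two operators of weight $1$ gives
$$dA_i=dB_i=0,\qquad dK_i=A_{i-1}A_i,\qquad dL_i=B_{i-1}A_i+A_{i+1}B_i.\tag{9}$$
For $i\ge2$ put $\tau_i=\sum_{l\ge i}\operatorname{tr}L_l$. Since $\operatorname{tr}(A_{l+1}B_l)=-\operatorname{tr}(B_lA_{l+1})$, its differential telescopes:
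$$d\tau_i=\operatorname{tr}(B_{i-1}A_i).\tag{10}$$
For $\mathfrak{so}$ and $\mathfrak{sp}$, invariance of the form gives
$$(A_{i+1}(x)u,w)_i=-(u,B_i(x)w)_{i+1}\qquad(u\in E_{i+1},\ w\in E_i).\tag{11}$$

Suppose that $r_j=0$ for some $1\le j<\ell$. Then $\tau_{j+1}$ is a cocycle and $\tau_{j+1}(e)=\sum_{l>j}r_l\ne0$. Hence $H_1(\mathfrak n)_2\ne0$, and $c=1=c_j$ by Corollary 2. This proves the theorem in that case. From now on assume that $r_1,\dots,r_\ell>0$.

### 5.2. The value of $c$

This is a standard computation with minimal degenerations. We use the dimension formulas and the closure order from [CM, Chapter 6].

For $1\le j<\ell$, put $\delta_j=2$ if $j$ is orthogonal and $\delta_j=1$ in all other cases, including $\mathfrak{sl}$. Let $\lambda^{(j)}$ be obtained from the partition of $e$ by replacing $\delta_j$ pairs of parts $(j+1,j-1)$ by $(j,j)$, zero parts being allowed. This is possible because symplectic indices have even multiplicity. The result is the partition of a nilpotent element of $\mathfrak g$. The operation lowers the rank of the $j$-th power by $\delta_j$ and preserves the ranks of all other powers.

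If $x\in\partial\mathbb O$, then $\operatorname{rk}x^i\le\operatorname{rk}e^i$ for all $i$, with strict inequality for some $i=j<\ell$. If $j$ is orthogonal, the form $(v,x^jv')$ is skew, and likewise for $e$, so the rank drops by at least $2$. In all cases the partition of $x$ is dominated by $\lambda^{(j)}$. Thus $\partial\mathbb O$ is the union of the closures of the orbits of types $\lambda^{(j)}$. (The partition of $e$ is not very even, since $r_1>0$.)

Let $\sigma$ be the sum of the squares of the column lengths of a partition, and $o$ its number of odd parts. The centraliser has dimension $\sigma-1$ in $\mathfrak{sl}$, $(\sigma-o)/2$ in $\mathfrak{so}$, and $(\sigma+o)/2$ in $\mathfrak{sp}$. Passing to $\lambda^{(j)}$ changes $\sigma$ by $2\delta_j(r_j+\delta_j)$ and $o$ by $(-1)^{j-1}2\delta_j$. In each case the dimension of the orbit drops by $2c_j$. Hence $c=\min_{j<\ell} c_j$.

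### 5.3. A cocycle

Fix $1\le j<\ell$ and put $m=c_j-1$. We show that $H_{m+1}(\mathfrak n)_{m+2}\ne0$. Write
$$W=E_j,\quad U=E_{j+1},\quad A=A_{j+1},\quad B=B_j,\quad L=L_{j+1},\quad Q=A_{j+2}B_{j+1}.$$
By (9) and (10),
$$dL=BA+Q,\qquad\operatorname{tr}Q=-d\tau_{j+2},\qquad AQ=d(K_{j+2}B_{j+1}).\tag{12}$$

If $j$ is not symplectic, let $\eta_1,\dots,\eta_m$ be a basis of $W^*$. If $j$ is symplectic, choose a basis $\eta_1,\dots,\eta_m,\eta_1',\dots,\eta_m'$ of $W^*$ in which the form is $\sum\eta_t\wedge\eta_t'$. In both cases let $w_1,\dots,w_m$ be the vectors of the dual basis corresponding to $\eta_1,\dots,\eta_m$. For $u\in U$ put
$$\phi(u)=\eta_1(Au)\wedge\dots\wedge\eta_m(Au)\in\Lambda^m\mathfrak n_1^*.$$
Let $u_0\in U$ be a vector, to be specified in §5.4. For an $\operatorname{End}(U)$-valued form $F$ we define a scalar form $\Theta(F)$.

*Case 1: $\mathfrak g=\mathfrak{sl}(E)$, or $j$ is orthogonal.* Using linear coordinates $u^i$ on $U$, put
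$$\Theta(F)=\sum_i\frac{\partial}{\partial u^i}\bigl((Fu)^i\wedge\phi(u)\bigr)\Big|_{u=u_0}.$$
Every entry of $Au$ has zero product with $\phi(u)$, so $\Theta(BA)=0$. By the Leibniz rule, $\Theta(Q)$ lies in the ideal of $\Lambda\mathfrak n_1^*$ generated by $\operatorname{tr}Q$ and the entries of $AQ$.

*Case 2: $j$ is symplectic.* The form on $U$ is symmetric. Take $u_0$ to be the first vector of an orthonormal basis, and let $\mathbb E$ denote the standard Gaussian average over the real span of this basis. Let $\epsilon\in\{0,1\}$ have the parity of $m$, and put
$$\Theta(F)=\mathbb E\bigl[(u,u_0)_{j+1}^{\,\epsilon}\,(u,Fu)_{j+1}\wedge\phi(u)\bigr].$$
By (11), $(u,BAu)_{j+1}$ is a multiple of $\sum\eta_t(Au)\wedge\eta_t'(Au)$. So again $\Theta(BA)=0$.

By (11) and the skewness of the form on $E_{j+2}$, the matrix $Q$ is symmetric. Expand $\Theta(Q)$ by Wick's formula, as a sum over all pairings of the occurrences of $u$. If the two occurrences in $(u,Qu)_{j+1}$ are paired together, they produce a factor $\operatorname{tr}Q$. Otherwise, since $\epsilon\le1$, at least one of them is paired with an occurrence in $\phi(u)$, and this produces an entry of $AQ$. So $\Theta(Q)$ lies in the same ideal as in Case 1.

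All elements of $\Lambda\mathfrak n_1^*$ are closed. In both cases (12) therefore gives
$$d\Theta(L)=\Theta(Q)=d\beta,$$
where each term of $\beta$ has as a factor either $\tau_{j+2}$ or an entry of $K_{j+2}$. Thus $\gamma=\Theta(L)-\beta$ is a cocycle of degree $m+1$.

### 5.4. A cycle on which $\gamma$ is non-zero

Write $\delta=\delta_j$, and let $S_i$ be the $i$-dimensional simple $\mathfrak{sl}_2$-module, with $S_0=0$. Put $Y=S_2^{\oplus\delta}\oplus S_1^{\oplus r_j}$, and let $e_0$ be the action of the raising operator on $Y$. For $\mathfrak{so}$ and $\mathfrak{sp}$, give $Y$ a non-degenerate invariant form of the same symmetry as the form on $W$. Since
$$S_j\otimes Y\cong S_{j+1}^{\oplus\delta}\oplus S_j^{\oplus r_j}\oplus S_{j-1}^{\oplus\delta},$$
we may write $E=(S_j\otimes Y)\oplus E'$ as an $\mathfrak{sl}_2$-module. When there is a form, we may take this to be an orthogonal sum, with the product form on $S_j\otimes Y$. This is because isomorphic $\mathfrak{sl}_2$-modules with non-degenerate invariant forms of the same symmetry are equivariantly isometric.

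Let $v$ be a lowest weight vector of $S_j$. Tensoring with $v$ identifies the weight space $Y(0)$ with $W$, and $Y(-1)$ with a $\delta$-dimensional subspace $U_0\subset U$. Let $\pi$ be the projection of $U$ onto $U_0$ along $U\cap E'$. Choose $u_0\in U_0$ and $\xi\in U^*$ with $\xi(u_0)=1$ and $\xi\pi=\xi$. In Case 2 take $(u_0,u_0)_{j+1}=1$, so that $\xi=(\,\cdot\,,u_0)_{j+1}$.

For $1\le t\le m$, let $b_t$ be the endomorphism of $Y$ of weight $1$ with $b_tu=\xi(u)w_t$ for $u\in Y(-1)$. On $Y(0)$ it is zero for $\mathfrak{sl}$, and it is determined by skew-adjointness otherwise.

The $b_t$ commute with $e_0$, since $Y$ has no endomorphisms of weight $3$. They also commute with each other. For $\mathfrak{sl}$ all their products vanish. In the other cases $b_tb_{t'}$ is $(w_t,w_{t'})_j$ times a fixed operator. This coefficient is symmetric in $t,t'$ in Case 1 and zero in Case 2.

Put $z=1\otimes e_0$ and $y_t=1\otimes b_t$, extended by zero on $E'$. These are commuting elements of $\mathfrak n$, of weights $2$ and $1$ respectively. Hence
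$$\zeta=z\wedge y_1\wedge\dots\wedge y_m$$
is a cycle of weight $m+2$. Its factors kill $E_i$ for $i\ge j+2$, so $\beta(\zeta)=0$.

By construction, $A(y_t)u=\xi(u)w_t$, while $A(z)=0$ and $L(y_t)=0$. To find $L(z)$, take $u\in Y(-1)$. We have
$$v\otimes e_0u=K_{j+1}(z)u+e\,(v\otimes L(z)u),$$
where the first term on the right lies in $E_{j-1}$. Applying $e^{j-1}$ kills that term and gives
$$e^{j-1}v\otimes e_0u=j\,e^{j-1}v\otimes e_0L(z)u .$$
Hence $L(z)=\pi/j$.

In Case 1 we obtain
$$\gamma(\zeta)=\frac1j\operatorname{div}\bigl(\xi(u)^m\,\pi u\bigr)\Big|_{u=u_0}=\frac{m+\delta}{j}\ne0.$$
In Case 2 we obtain
$$\gamma(\zeta)=\frac1j\,\mathbb E\bigl[\xi(u)^{m+2+\epsilon}\bigr]>0,$$
because the exponent is even. So $\zeta$ is not a boundary, and $H_{c_j}(\mathfrak n)_{c_j+1}\ne0$.

Choosing $j$ with $c_j=c$ gives $H_c(\mathfrak n)_{c+1}\ne0$. Thus $\mathfrak n$ needs a generator of weight $2$ if $c=1$, and a relation of weight $3$ if $c=2$. If $c\ge3$, it is quadratic by Theorem C. ∎
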